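\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LE}{\mathcal{L}^{\mathrm{Eis}}}
\newcommand{\LC}{\mathcal{L}^{\mathrm{cusp}}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Fr}{\mathrm{Fr}_\infty}

\begin{document}

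\title[Moments of the elliptic integral $K$ at every level]{Dimension formulas for critical $L$-values and moments of the elliptic integral $K$ at every level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $N\geq4$ we bound, in closed form, the dimension of the space of moments of the elliptic integral attached to $\Gamma(N)$ or $\Gamma_1(N)$. This extends Au's theorem for $\Gamma_1(4)$, $\Gamma(4)$ and $\Gamma_1(8)$. We determine the exact dimensions under the period conjecture, and show in particular that it implies that Au's bounds are attained. Unconditionally, we find the exact dimension for $\Gamma(N)$ in weight two, and in every higher weight a lower bound that is nearly linear in $N$ when $4\mid N$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K(m)=\int_0^1\bigl((1-t^2)(1-mt^2)\bigr)^{-1/2}\,\mathrm{d}t$ be the complete elliptic integral of the first kind. The moments
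\[
\int_0^1 g(m)\,K(m)^{a}K(1-m)^{b}\,\mathrm{d}m\qquad(g\text{ algebraic})
\]
are often critical $L$-values of modular forms, and for this reason they satisfy many linear relations. Individual relations were found by Wan \cite{Wan}, by Rogers, Wan and Zucker \cite{RWZ}, and recently by Bao \cite{Bao}.

Au \cite{Au} asked for the dimension of the space spanned by all critical values of a given weight on a congruence subgroup. He proved upper bounds for the three groups $\Gamma_1(4)$, $\Gamma(4)$, $\Gamma_1(8)$, and predicted that they are attained. Wang \cite{Wang} has since studied the rank of critical values as functionals on cusp forms, and the rational spans of eigenform periods. We know of no extension of Au's formulas to other groups. This article extends them to all levels $N\ge4$ and studies their sharpness.

Throughout, $N\geq4$, $k\geq2$, and $\Gamma$ is $\Gamma(N)$ or $\Gamma_1(N)$. Put
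\[
E_N=\Q\Bigl(\cos\frac{2\pi}{\operatorname{lcm}(4,N)}\Bigr),\qquad J(N)=N^2\prod_{p\mid N}(1-p^{-2}).
\]
A modular form $f$ of weight $k$ on $\Gamma$ determines an algebraic function $g_f$ on $(0,1)$ by
\[
f(\tau/2)=\Bigl(\frac{2K(m)}{\pi}\Bigr)^k g_f(m),\qquad \tau=i\,\frac{K(1-m)}{K(m)}.
\]
Let $\I_k(\Gamma)$ be the $E_N$-vector space spanned by the real numbers
\begin{equation}\label{moments}
\int_0^1K(m)^{k-s-1}K(1-m)^{s-1}\frac{g_f(m)}{m(1-m)}\,\mathrm{d}m,\qquad 1\leq s\leq k-1,
\end{equation}
where $f$ has Fourier coefficients in $E_N$ and vanishes at the cusps $0$ and $\infty$. We have $E_4=\Q$ and $E_8=\Q(\sqrt2)$, and for Au's three groups these are exactly his spaces \cite[\S2]{Au}.

The formula for $\Gamma_1(N)$ involves five multiplicative functions. On prime powers they are given by
\begin{gather*}
A_+(p)=\tfrac12(p-1)(p+2),\qquad A_+(p^e)=p^e-p^{e-2}+\tfrac{p-1}{2p}\bigl(p^{2e}-p^{2\lfloor e/2\rfloor}\bigr)\quad(e\geq2),\\
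A_-(2)=2,\qquad A_-(8)=3,\qquad A_-(p)=\tfrac12(p-1)\quad(p\text{ odd}),\\
B(4)=-1,\qquad B(p)=-1\quad(p\equiv3\bmod4),\\
C_\pm(3)=\pm\tfrac12,\qquad C_+(9)=-1,\qquad C_\pm(p)=-1\quad(p\equiv2\bmod3),
\end{gather*}
and they vanish on the prime powers not listed. With $\chi_d=\bigl(\frac d\cdot\bigr)$, put
\[
D_k(N)=\frac{k-1}{12}\bigl(A_+(N)+(-1)^kA_-(N)\bigr)-\frac{\chi_{-4}(k-1)}2B(N)-\frac{\chi_{-3}(k-1)}3\bigl(C_+(N)+(-1)^kC_-(N)\bigr).
\]

\begin{theorem}[Dimension formulas]\label{thm:dim}
Let $N\geq4$ and $k\geq3$.

(a) We have
\[
\dim_{E_N}\I_k(\Gamma(N))\leq1+\frac{k-1}{12}J(N).
\]

(b) Let $\delta=2$ if $k$ is odd and $N=4$, let $\delta=1$ if $k$ is odd and $N$ is prime, and let $\delta=0$ otherwise. Then
\[
\dim_{E_N}\I_k(\Gamma_1(N))\leq1+D_k(N)-\delta.
\]
\end{theorem}

The second theorem goes in the opposite direction. By the period conjecture we mean that of Kontsevich and Zagier, which is recalled in Section~\ref{sec:sharp}.

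In weight $4$ a vanishing central value can lower the dimension. Sort the newforms of weight $4$ and level dividing $N$ into twist classes. Let $z(N)$ be the number of classes in which every member has $L(f,2)=0$ and no member is the twist of a member by an odd character.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $N\geq4$, and let $\nu(N)$ be the number of primes dividing $N$.

(a) Unconditionally,
\[
\dim_{E_N}\I_2(\Gamma(N))=\frac{J(N)}{12}+\nu(N).
\]

(b) Assume the period conjecture. Then both inequalities of Theorem~\ref{thm:dim} are equalities, except that for $\Gamma_1(N)$ and $k=4$ the two sides differ by $z(N)$. Moreover $z(4)=z(8)=0$, so all of Au's bounds are attained.

(c) Unconditionally, if $4\mid N$, $N\geq8$ and $k\geq3$, then
\[
\dim_{E_N}\I_k(\Gamma(N))\geq1+\frac N8\prod_{p\mid N}\Bigl(1-\frac{\chi_{-4}(p)}p\Bigr).
\]
\end{theorem}

We do not prove equality unconditionally for $k\geq3$. Already for $\Gamma_1(4)$ and $k=4$ it is equivalent to the irrationality of $\zeta(3)/\pi^3$.

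The plan for the upper bound is Au's: separate Eisenstein series from cusp forms, apply Shimura's relations between twists, and descend by Galois theory. We replace the inspection of individual levels by a local weight function that counts twist classes. It is related in spirit to the twist-minimal trace formulas of \cite{BLS,Child}. The transcendence input for Theorem~\ref{thm:sharp}(a) is the theorem of Huber and W\"ustholz \cite{HWu}. Part (c) is an elliptic version of the Galois argument for Okada's theorem on cotangent values \cite{Okada}.

Section~1 gives examples, and Section~2 converts the integrals into $L$-values. Section~3 treats Eisenstein series. Section~4 collects what we need about twists. Section~5 treats cusp forms and proves Theorem~\ref{thm:dim}. Section~6 proves Theorem~\ref{thm:sharp}.

\section{Some examples}

\begin{example}
Since $J(4)=12$, part (a) of Theorem~\ref{thm:dim} gives $\dim\I_k(\Gamma(4))\leq k$.

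We have $D_k(4)=\frac12(k-1-\chi_{-4}(k-1))$. So for $\Gamma_1(4)$, part (b) gives $2\lfloor\frac{k+2}4\rfloor$ for even $k$ and $\frac{k-3}2$ for odd $k$.

We have $D_k(8)=\frac{k-1}{12}(21+3(-1)^k)$. So for $\Gamma_1(8)$, it gives $2k-1$ for even $k$ and $\frac{3k-1}2$ for odd $k$. These are the three formulas of \cite{Au}.
\end{example}

\begin{example}
Here are some of the new bounds.
\[
\begin{array}{c|cccccc}
\Gamma&\Gamma(5),\Gamma(6)&\Gamma(7),\Gamma(8)&\Gamma(9),\Gamma(10)&\Gamma(12)&\Gamma_1(16)&\Gamma_1(32)\\\hline
\dim\I_k(\Gamma)\leq&2k-1&4k-3&6k-5&8k-7&6k-5&23k-22
\end{array}
\]
\end{example}

\begin{example}
The products $\theta_2^a\theta_4^b\theta_3^{2k-a-b}$ of Jacobi theta constants are forms of weight $k$ on $\Gamma(8)$. Hence, for $k\ge3$, the $k(k-1)(2k-1)$ integrals
\[
\int_0^1K(m)^{k-s-1}K(1-m)^{s-1}m^{\frac a4-1}(1-m)^{\frac b4-1}\,\mathrm{d}m\qquad(1\leq s\leq k-1,\ a,b\geq1,\ a+b\leq2k)
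\]
span a space of dimension at most $4k-3$ over $\Q(\sqrt2)$. The weight $5$ theta products studied in \cite{Bao} belong to this family.
\end{example}

\begin{example}\label{ex:basis}
For $\Gamma(4)$ the proof gives an explicit spanning set with $k$ elements (Remark~\ref{rem:basis}). For $k\ge3$ it consists of $\pi^{k-1}$, of $\zeta(k-1)$ or $L(\chi_{-4},k-1)$ according as $k$ is even or odd, and of
\[
\int_0^1K(m)^{k-2}\,m^{\frac j2-\frac34}\,\mathrm{d}m,\qquad0\leq j\leq k-3.
\]
Under the period conjecture it is a basis.
\end{example}

\section{From integrals to $L$-values}

Write $q=e^{2\pi i\tau}$ and $\zeta_N=e^{2\pi i/N}$. For $f=\sum a_rq^r$, with rational exponents $r\geq0$, put $L(f,s)=\sum_{r>0}a_rr^{-s}$. Let $F_N=E_N(i)=\Q(i,\zeta_N)$.

Let $\LC$ be the $F_N$-span of the numbers
\begin{equation}\label{values}
(2\pi i)^{k-1-s}L(f,s),\qquad1\leq s\leq k-1,
\end{equation}
where $f$ runs over the space $\mathcal S_k(\Gamma;F_N)$ of cusp forms with coefficients in $F_N$. Define $\LE$ in the same way from the Eisenstein series with coefficients in $F_N$ that vanish at $0$ and $\infty$.

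\begin{proposition}\label{prop:red}
We have $\I_k(\Gamma)\oplus i\,\I_k(\Gamma)=\LE+\LC$. In particular $\dim_{E_N}\I_k(\Gamma)=\dim_{F_N}(\LE+\LC)$.
\end{proposition}

\begin{proof}
We substitute as in \cite[\S2]{Au}. If $x=K(1-m)/K(m)$, then $\mathrm{d}x/\mathrm{d}m=-\pi/(4m(1-m)K(m)^2)$. Since $\Gamma(s)L(f,s)=\pi^s\int_0^\infty f(ix/2)x^{s-1}\mathrm{d}x$, the integral \eqref{moments} equals
\[
2^{2-k}(s-1)!\,\pi^{k-1-s}L(f,s).
\]
The map $f(\tau)\mapsto\overline{f(-\bar\tau)}$ conjugates Fourier coefficients. It preserves modularity on $\Gamma$ and vanishing at $0$ and $\infty$. So every such form over $F_N$ is $f_1+if_2$, with $f_1,f_2$ such forms over $E_N$. The splitting into Eisenstein series and cusp forms is defined over $\Q$. Finally, the sum on the left is direct because $\I_k(\Gamma)\subset\mathbb R$.
\end{proof}

\section{The contribution of Eisenstein series}

For $n\geq1$ let $\D_n$ be the $F_N$-span of $\pi^n$ and the values $\Li_n(\zeta_N^a)$, where $a\not\equiv0\bmod N$ if $n=1$. In this section we prove the following.

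\begin{theorem}\label{thm:eis}
(a) We have $\dim\D_1=\frac12\varphi(N)+\nu(N)$, and $\dim\D_n\leq1+\frac12\varphi(N)$ for $n\geq2$.

(b) We always have $\LE\subset\D_{k-1}$. Equality holds if $\Gamma=\Gamma(N)$, and also if $\Gamma=\Gamma_1(N)$, $k\geq3$ and $\delta=0$.

(c) If $\Gamma=\Gamma_1(N)$ and $k\geq3$, then $\dim\LE\leq1+\frac12\varphi(N)-\delta$. Equality holds if $\dim\D_{k-1}=1+\frac12\varphi(N)$.
\end{theorem}

Below, $\alpha$ and $\beta$ are even or odd functions $\Z/N\to F_N$, and $\mathbf 1_a$ is the indicator function of $a\bmod N$. Put $L(\alpha,s)=\sum_{m\geq1}\alpha(m)m^{-s}$ and $\check\alpha(m)=\sum_a\alpha(a)\zeta_N^{am}$. Then $L(\check\alpha,s)=\sum_a\alpha(a)\Li_s(\zeta_N^a)$. The only possible pole of $L(\alpha,s)$ is at $s=1$, with residue $\check\alpha(0)/N$.

For $\alpha$ of parity $\pm$ and $j\geq1$, Hurwitz's formulas read
\begin{gather*}
L(\alpha,1-s)=N^{s-1}\frac{\Gamma(s)}{(2\pi)^s}\bigl(e^{-\pi is/2}\pm e^{\pi is/2}\bigr)L(\check\alpha,s),\\
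L(\alpha,1-j)=-\frac{N^{j-1}}j\sum_{m=1}^N\alpha(m)B_j(m/N),
\end{gather*}
where $B_j$ is the Bernoulli polynomial. They have the following consequences.
\begin{itemize}
\item[(H1)] If $\alpha$ has parity $(-1)^j$, then $L(\check\alpha,j)\in\Q^\times(2\pi i)^jL(\alpha,1-j)$. Hence $L(\alpha,j)\in F_N\pi^j$.
\item[(H2)] If $\alpha$ has parity $(-1)^{j+1}$, then $L(\alpha,1-j)$ equals $0$ for $j\geq2$ and $-\alpha(0)/2$ for $j=1$. When this value is zero, $(2\pi i)^{j-1}L'(\alpha,1-j)\in\Q^\times L(\check\alpha,j)$.
\end{itemize}

Suppose that the parities of $\alpha$ and $\beta$ have product $(-1)^k$. If $k=2$, suppose also that $\check\alpha(0)\beta(0)=0$. The series
\[
G_{\alpha,\beta}=-L(\alpha,0)L(\beta,1-k)+\sum_{m,n\geq1}\alpha(m)\beta(n)n^{k-1}q^{mn/N}
\]
then span the Eisenstein series of weight $k$ on $\Gamma(N)$ over $F_N$ \cite[Chap.~4]{DS}. We have
\[
L(G_{\alpha,\beta},s)=N^sL(\alpha,s)L(\beta,s-k+1).
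\]
The series vanishes at the cusp $0$ exactly when this function is regular at $s=k$, that is, when $\check\beta(0)L(\alpha,k)=0$.

For even $k$, the polynomial $B_k$ is strictly monotone on $[0,\frac12]$, so $B_k(1/N)\neq B_k(2/N)$. This gives one more fact.
\begin{itemize}
\item[(H3)] For even $k$, the functionals $\beta(0)$, $\check\beta(0)$ and $L(\beta,1-k)$ are linearly independent on even functions $\beta$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:eis}(a)]
Cyclotomic units have finite index in the unit group \cite[Chap.~8]{Was}. So the numbers $\log|1-\zeta_N^a|$ span the same $\Q$-space as the $\log p$, $p\mid N$, together with the logarithms of $\frac12\varphi(N)-1$ independent positive units of $\Q(\zeta_N)$. The case $n=1$ now follows from Baker's theorem \cite[Theorem~2.1]{Baker}.

Let $n\geq2$. Write each positive integer as $dm$, with $d\mid N^\infty$ and $(m,N)=1$. This gives $L(\alpha,n)=L(\alpha^*,n)$, where $\alpha^*$ is supported on the units modulo $N$ and $\alpha^*(m)=\sum_{d\mid N^\infty}d^{-n}\alpha(dm)$ there. This sum is a finite combination of products of geometric series, so it lies in $F_N$. By (H1), $\D_n$ is spanned by $\pi^n$ and the values $L(\alpha^*,n)$ with $\alpha^*$ of parity $(-1)^{n+1}$.
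\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eis}(b) for $\Gamma(N)$]
Let $x_s$ be the value of $(2\pi i)^{k-1-s}L(\alpha,s)L(\beta,s-k+1)$ at an integer $1\leq s\leq k-1$. If $\alpha$ has parity $(-1)^s$, then $x_s\in F_N\pi^{k-1}$ by (H1). Otherwise (H2) applies to $\beta$. For $k\geq3$ it gives
\begin{equation}\label{edge}
x_{k-1}=-\tfrac12\beta(0)L(\alpha,k-1),\qquad x_1\in\Q^\times\check\alpha(0)L(\check\beta,k-1),\qquad x_s=0\quad(1<s<k-1).
\end{equation}
For $k=2$ the first formula holds if $\check\alpha(0)=0$, and the second holds if $\beta(0)=0$. Thus $\LE\subset\D_{k-1}$ for $\Gamma(N)$, and hence also for $\Gamma_1(N)$.

For the reverse inclusion, choose an even $\beta$ with $\beta(0)=1$ and $\check\beta(0)=L(\beta,1-k)=0$. This is possible by (H3) for even $k$, and by (H2) for odd $k$. Let $\alpha$ have parity $(-1)^k$, with $\check\alpha(0)=0$ if $k=2$. Then $G_{\alpha,\beta}$ vanishes at $0$ and $\infty$, so $L(\alpha,k-1)\in\LE$.

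Next take $\alpha=\mathbf 1_1-(-1)^k\mathbf 1_{-1}$ and $\beta=\mathbf 1_1-\mathbf 1_{-1}$. Then $G_{\alpha,\beta}$ vanishes at $0$ because $\check\beta(0)=0$, and at $\infty$ by (H2). The number $x_{k-1}=(1-\frac2N)L(\alpha,k-1)$ is a positive element of $F_N\pi^{k-1}$. The numbers obtained in these two ways span $\D_{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eis}(b) and (c) for $\Gamma_1(N)$]
Let $k\geq3$, and let $\alpha,\beta$ have parity $(-1)^k$. The series $P_\alpha=N^{1-k}G_{\alpha,\mathbf 1_0}$ and $Q_\beta=G_{\mathbf 1_0,\beta}$ involve only integral powers of $q$, so they are forms on $\Gamma_1(N)$. Their $L$-functions are $L(\alpha,s)\zeta(s-k+1)$ and $\zeta(s)L(\beta,s-k+1)$.

\emph{Step 1: if $\delta\leq1$, then $\pi^{k-1}\in\LE$.} It suffices to find $\alpha$ with $\alpha(0)=0$ and $L(\alpha,k)=0\neq L(\alpha,k-2)$. Indeed, $P_\alpha$ then vanishes at both cusps, and we evaluate at $s=k-2$.

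Put $\phi_s(x)=\sum_{m\in\Z}(x/(x+m))^s$, summed symmetrically, and $r=\phi_k/\phi_{k-2}$. Then
\[
L(\mathbf 1_a+(-1)^s\mathbf 1_{-a},s)=a^{-s}\phi_s(a/N).
\]
A suitable combination of the functions with $a=1$ and $a=2$ exists as soon as $r(1/N)>\frac14r(2/N)$. It can be taken over $F_N$ by (H1).

For even $k$ we have $1\leq\phi_k\leq\phi_{k-2}\leq\phi_2\leq\pi^2/4$ on $(0,\frac12]$, so $4/\pi^2\leq r\leq1$. For odd $k$ we have $N\geq5$. For odd $s$ and $0<x<\frac12$ the series is alternating, so $1-(\frac x{1-x})^s<\phi_s(x)<1$. Hence $r(1/N)>\frac{63}{64}$ and $r(2/N)<3$. The required inequality holds in both cases.

\emph{Step 2: if $\delta=0$, then every $L(\alpha,k-1)$ lies in $\LE$.} For even $k$ put $d=1$ and $\alpha_1=1$. For odd $k$ choose $d\mid N$ with $3\leq d<N$, and let $\alpha_1$ be the difference of the indicator functions of $1$ and $-1$ modulo $d$. There is a function $\alpha_0$ modulo $N$, of parity $(-1)^k$, with
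\[
L(\alpha_0,s)=\bigl(1-(N/d)^{k-1-s}\bigr)L(\alpha_1,s).
\]
This vanishes at $s=k-1$ but not at $s=k$. Subtracting a multiple of $\alpha_0$ from $\alpha$, we may assume that $L(\alpha,k)=0$, so that $P_\alpha$ vanishes at $0$.

If $k$ is odd, $P_\alpha$ also vanishes at $\infty$. If $k$ is even, (H3) lets us cancel its constant term by adding some $Q_\beta$ with $\beta(0)=\check\beta(0)=0$. This $Q_\beta$ vanishes at $0$ and has $L(Q_\beta,k-1)=0$. This proves (b), and with it (c) for $\delta=0$.

\emph{Step 3: the case $\delta>0$.} Now $k$ is odd and every odd character modulo $N$ is primitive. The Eisenstein space is spanned by the $P_\alpha$, which vanish at $\infty$, and the $Q_\beta$, which vanish at $0$ \cite[Theorem~4.5.2]{DS}. By (H1), $P_\alpha+Q_\beta$ vanishes at both cusps if and only if $L(\alpha,k)=L(\check\beta,k)=0$.

For $N=4$ this forces $\alpha=\beta=0$. For prime $N$, \eqref{edge} and Step 1 give
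\[
\LE=F_N\pi^{k-1}+\{L(\alpha,k-1):\alpha\text{ odd},\ L(\alpha,k)=0\}.
\]
The odd functions form a space of dimension $\frac12\varphi(N)$ that maps onto $\D_{k-1}/F_N\pi^{k-1}$. The condition $L(\alpha,k)=0$ defines a hyperplane in it. This proves (c).
\end{proof}

\section{Preliminaries on twists}

For a newform $f$ and a primitive Dirichlet character $\chi$, let $f\otimes\chi$ be the newform attached to the twist. In weight $k\geq2$ there is at most one $\chi\neq1$ with $f\otimes\chi=f$, and it is odd and quadratic \cite{Ribet}. We use freely that $L(f,s)\neq0$ for $\Re s\geq\frac{k+1}2$ \cite{JS}.

\subsection{Relations between critical values}
For $f=\sum a_nq^n$, and $\mathfrak g(\chi)$ the Gauss sum of $\chi$, put
\[
\Lambda(f,\chi,s)=(2\pi i)^{k-1-s}\,\mathfrak g(\chi)^{-1}\sum_{n\geq1}\chi(n)a_nn^{-s},
\]
with the series continued analytically.

\begin{proposition}[Shimura {\cite[Theorem~1]{Shimura}}]\label{prop:shimura}
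One can attach numbers $u^\pm(f)\in\CC^\times$ to the newforms $f$ of weight $k\geq2$ so that the following holds. If $1\leq s\leq k-1$ and $\pm=(-1)^s\chi(-1)$, then $\Lambda(f,\chi,s)/u^\pm(f)$ is algebraic. Every $\sigma\in\operatorname{Gal}(\Qb/\Q)$ sends it to $\Lambda(f^\sigma,\chi^\sigma,s)/u^\pm(f^\sigma)$.
\end{proposition}

In particular, the vanishing of $L(f,s)$ is Galois invariant. Let $F$ be an abelian number field. Put $G_F=\operatorname{Gal}(\Qb/F)$, and let $X_F$ be the group of Dirichlet characters trivial on $G_F$.

\begin{lemma}\label{lem:ratio}
Let $f'=f\otimes\chi$ with $\chi\in X_F$. Let $1\leq s,t\leq k-1$ satisfy $(-1)^t=(-1)^s\chi(-1)$ and $L(f,s)\neq0$. Then $\Lambda(f',1,t)/\Lambda(f,1,s)$ is algebraic, and $\sigma\in G_F$ sends it to $\Lambda(f'^\sigma,1,t)/\Lambda(f^\sigma,1,s)$.
\end{lemma}

\begin{proof}
We may assume $L(f',t)\neq0$. Let $l$ be the conductor of $\chi$. Choose $\chi'$ of conductor $l'$ prime to $l$, with $\chi'(-1)=(-1)^{k-1-t}$, taking $\chi'=1$ if $k=2$. Consider the four numbers
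\[
\Lambda(f',1,t),\quad\Lambda(f',\chi',k-1),\quad\Lambda(f,\chi\chi',k-1),\quad\Lambda(f,1,s).
\]
The second is nonzero. Its ratio to the third is the product of
\[
\mathfrak g(\chi\chi')/\mathfrak g(\chi')=\chi(l')\chi'(l)\,\mathfrak g(\chi)
\]
and of Euler factors at $s=k-1$ for the primes $p\mid l$. These factors are finite and nonzero, since their reciprocal roots have absolute value at most $p^{(k-1)/2}$. As $\chi\in X_F$, we have $\mathfrak g(\chi)^\sigma=\mathfrak g(\chi^\sigma)$ for $\sigma\in G_F$. So this ratio is algebraic and $G_F$-equivariant. By Proposition~\ref{prop:shimura}, the same holds for the ratio of the first two numbers and for the ratio of the last two.
\end{proof}

\subsection{Conductors of local twists}
Let $\Pi$ be the component at $p$ of a newform, with central character $\varepsilon_\Pi$. Write $c(\cdot)$ for conductor exponents. For a character $\chi$ of $\Q_p^\times$, the exponent $c(\Pi\chi)$ depends only on the restriction of $\chi$ to $\Z_p^\times$. There are three cases.
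\begin{itemize}
\item $\Pi=\Pi(\mu_1,\mu_2)$ is a principal series. Then $\varepsilon_\Pi=\mu_1\mu_2$ and $c(\Pi\chi)=c(\mu_1\chi)+c(\mu_2\chi)$.
\item $\Pi$ is the Steinberg representation twisted by $\mu$. Then $\varepsilon_\Pi=\mu^2$ and $c(\Pi\chi)=\max(1,2c(\mu\chi))$.
\item $\Pi$ is supercuspidal. Then $c(\varepsilon_\Pi)\leq\frac12c(\Pi)$. Also $c(\Pi\chi)\leq\max(c(\Pi),2c(\chi))$, with equality if $c(\Pi)\neq2c(\chi)$.
\end{itemize}
The last assertions hold because the irreducible Langlands parameter has the single ramification break $\frac12c(\Pi)-1$; see \cite[\S3]{Tunnell}.

Fix $e\geq0$ and put $a=\lfloor e/2\rfloor$. Call $\Pi$ \emph{balanced} if $c(\Pi)\leq e$ and $c(\varepsilon_\Pi)\leq a$.

\begin{lemma}\label{lem:local}
(a) If $\Pi$ is balanced, then $\Pi\chi$ is balanced if and only if $c(\chi)\leq a$.

(b) If $\Pi$ is not a principal series and $c(\Pi)\leq e$, then $\Pi$ is balanced. The representation $\Pi(\mu_1,\mu_2)$ has a balanced twist if and only if $c(\mu_1/\mu_2)\leq a$. It has a twist with $c\leq e$ if and only if $c(\mu_1/\mu_2)\leq e$.

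(c) We have $c(\Pi)=c(\varepsilon_\Pi)>0$ if and only if $\Pi=\Pi(\mu_1,\mu_2)$ with exactly one $\mu_i$ ramified.

(d) If $c(\Pi)\leq e$ and $c(\Pi\chi)\leq e$, then $c(\chi)\leq e$.
\end{lemma}

\begin{proof}
A principal series is balanced if and only if $c(\mu_1),c(\mu_2)\leq a$. Indeed, if $c(\Pi)\leq e$ and $c(\mu_1)>a$, then $c(\mu_2)\leq e-a-1\leq a$, and so $c(\varepsilon_\Pi)=c(\mu_1)>a$. Moreover, the least conductor exponent of a twist of $\Pi(\mu_1,\mu_2)$ is $c(\mu_1/\mu_2)$. Parts (a) to (c) now follow from the three cases above.

For a principal series, (d) follows from $c(\chi)\leq\max(c(\mu_1),c(\mu_1\chi))$. In the other cases it follows from (a) and (b).
\end{proof}

\section{The contribution of cusp forms}

We identify $\mathcal S_k(\Gamma(N))$ with $\bigoplus_{\varepsilon\bmod N}\mathcal S_k(N^2,\varepsilon)$ by $f(\tau)\mapsto f(N\tau)$. This changes critical values only by rational factors.

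Let $\NN$ be the set of newforms that occur in $\mathcal S_k(\Gamma)$. For $\Gamma_1(N)$ these are the newforms of level dividing $N$. For $\Gamma(N)$ they are the newforms of level dividing $N^2$ whose character has conductor dividing $N$. In both cases $\mathcal S_k(\Gamma)$ has a basis consisting of forms $f(t\tau)$ with $f\in\NN$.

Let $F$ be an abelian number field containing $i$; the main case is $F=F_N$. Let $\mathcal C_F$ be the set of classes of pairs $(f,\epsilon)\in\NN\times\{\pm1\}$ under the equivalence
\[
(f,\epsilon)\sim(f\otimes\chi,\ \epsilon\chi(-1))\qquad(\chi\in X_F,\ f\otimes\chi\in\NN).
\]
A class is \emph{active} if it contains a pair $(f,(-1)^s)$ with $1\leq s\leq k-1$ and $L(f,s)\neq0$.

\subsection{Counting the classes}

\begin{proposition}\label{prop:count}
For $k\geq2$ we have
\[
\#\mathcal C_{F_N}=\begin{cases}\frac{k-1}{12}J(N)-\frac12\varphi(N),&\Gamma=\Gamma(N),\\[2pt] D_k(N)-\frac12\varphi(N),&\Gamma=\Gamma_1(N).\end{cases}
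\]
\end{proposition}

\begin{proof}
For a prime $p$, put $(e,\kappa)=(v_p(N),1)$ if $\Gamma=\Gamma_1(N)$, and $(e,\kappa)=(2v_p(N),0)$ if $\Gamma=\Gamma(N)$. Let $a=\lfloor e/2\rfloor$. Call $\Pi$ \emph{allowed} if $c(\Pi)\leq e$ in the first case, and if it is balanced in the second. A newform lies in $\NN$ exactly when all its local components are allowed. We write $[\,\cdot\,]$ for the indicator of a condition.

\emph{Step 1: local weights.} Put
\[
w_p(\Pi)=\frac1{\varphi(p^a)}\,[\Pi\text{ is balanced}]+\frac\kappa2\,[a<c(\Pi)=c(\varepsilon_\Pi)\leq e].
\]
We claim that, with $\chi$ running over the characters of $\Z_p^\times$,
\begin{equation}\label{mass}
\sum_\chi w_p(\Pi\chi)=[\text{some twist of $\Pi$ is allowed}].
\end{equation}
By Lemma~\ref{lem:local}(a), the first term contributes $1$ if $\Pi$ has a balanced twist, and $0$ otherwise. By (c), the second term contributes only if $\Pi=\Pi(\mu_1,\mu_2)$ with $a<c(\mu_1/\mu_2)\leq e$. It then contributes $\kappa/2$ for each of $\chi=\mu_1^{-1}$ and $\chi=\mu_2^{-1}$. Now \eqref{mass} follows from (b).

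For a newform $f$ of weight $k$ and any level, let $w(f)$ be the product of its local weights. Multiplying \eqref{mass} over all $p$, and summing over primitive Dirichlet characters, we get
\[
\sum_\chi w(f\otimes\chi)=[\text{some twist of $f$ lies in }\NN].
\]
So a twist class that meets $\NN$ has total weight $1$ if it has no nontrivial self-twist, and $\frac12$ if it has one.

By Lemma~\ref{lem:local}(a) and (d), if $f$ and $f\otimes\chi$ both lie in $\NN$, then $\chi$ has conductor dividing $N$. Hence $\chi\in X_{F_N}$. Nontrivial self-twists are odd, so the twist class gives two elements of $\mathcal C_{F_N}$ in the first case and one in the second. Therefore
\begin{equation}\label{weighted}
\#\mathcal C_{F_N}=2\sum_fw(f).
\end{equation}

\emph{Step 2: passage to dimensions.} For $p\mid N$, and a function $\Phi(r,\varepsilon)$ of an exponent $r\geq0$ and a character $\varepsilon$ modulo $p^r$, put
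\[
T_p\Phi=\frac1{\varphi(p^a)}\sum_{c(\varepsilon)\leq a}\bigl(\Phi(e,\varepsilon)-\Phi(e-1,\varepsilon)\bigr)+\frac\kappa2\sum_{j=a+1}^e\ \sum_{c(\varepsilon)=j}\Phi(j,\varepsilon).
\]
Let $T=\bigotimes_{p\mid N}T_p$. It acts on functions of a level $M=\prod_{p\mid N}p^{r_p}$ and a character $\varepsilon$ modulo $M$.

A newform $f$ of level $\prod p^{c_p}$ and character $\varepsilon_f$ contributes $[\varepsilon=\varepsilon_f]\prod_p\max(0,r_p-c_p+1)$ to $\dim\mathcal S_k(M,\varepsilon)$. The operator $T$ sends this function to $w(f)$. So \eqref{weighted} equals $T(2\dim\mathcal S_k)$.

The Cohen--Oesterl\'e formula \cite{CO} says that $2\dim\mathcal S_k(M,\varepsilon)$ is $1+(-1)^k\varepsilon(-1)$ times
\[
\frac{k-1}{12}\iota(M)-\frac{\lambda(M,\varepsilon)}2-\frac{\chi_{-4}(k-1)}4\sum_{x^2+1\equiv0}\varepsilon(x)-\frac{\chi_{-3}(k-1)}3\sum_{x^2+x+1\equiv0}\varepsilon(x)+[k=2,\ \varepsilon=1].
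\]
Here $x$ runs modulo $M$ and $\iota(M)=M\prod_{p\mid M}(1+1/p)$. The number $\lambda(M,\varepsilon)$ counts the triples $(\psi_1,\psi_2,t)$ with $\psi_1,\psi_2$ primitive, $\psi_1\psi_2=\varepsilon$ and $t\operatorname{cond}(\psi_1)\operatorname{cond}(\psi_2)\mid M$. These triples index the usual Eisenstein series.

\emph{Step 3: evaluation.} The operator $T$ kills the last term, which does not depend on $M$.

A pair $(\psi_1,\psi_2)$ enters $\lambda$ exactly as a newform with components $\Pi(\psi_{1,p},\psi_{2,p})$ enters the dimension. Twisting acts freely on ordered pairs, and the orbits are indexed by $\psi_1/\psi_2$. By \eqref{mass} and Lemma~\ref{lem:local}(b), the term in $\lambda$ contributes minus the number of characters modulo $N$ of parity $(-1)^k$. This is $-\frac12\varphi(N)$.

The other terms are products of the five local functions
\begin{equation}\label{five}
\iota(p^r)\,\varepsilon(\pm1),\qquad\sum_{x^2+1\equiv0\,(p^r)}\varepsilon(x),\qquad\sum_{x^2+x+1\equiv0\,(p^r)}\varepsilon(\pm x).
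\end{equation}
We evaluate them with the relation $\sum_{c(\varepsilon)\leq j}\varepsilon(y)=\varphi(p^j)\,[y\equiv1\bmod p^j]$.

Let $\kappa=0$. Then $T$ averages over all characters modulo $N$. If $y\equiv1\bmod N$ for $y=-1$ or for $y=\pm x$ as above, then $N\leq3$. So only $\iota$ survives, and $T\iota=\prod_p\bigl(\iota(p^{2a})-\iota(p^{2a-1})\bigr)=J(N)$.

Let $\kappa=1$. We check that $T_p$ sends the functions \eqref{five} to $A_\pm(p^e)$, $B(p^e)$ and $C_\pm(p^e)$. First,
\[
T_p\iota=\iota(p^e)-\iota(p^{e-1})+\frac12\sum_{j=a+1}^e\bigl(\varphi(p^j)-\varphi(p^{j-1})\bigr)\iota(p^j)=A_+(p^e).
\]
By orthogonality, $T_p$ kills the other four functions when $p^a\geq4$. Suppose $e=1$ and $p\geq5$. Each of the four equals $1$ at $r=0$. At $r=1$ it is a sum of $t$ terms $\varepsilon(y)$ with $y\not\equiv1$, where $t$ is $p+1$, $1+\chi_{-4}(p)$ or $1+\chi_{-3}(p)$. Its image is $t-1-\frac t2$, which is the stated value.

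Six prime powers remain, and direct evaluation gives
\[
\begin{array}{c|rrrrrr}
p^e&2&3&4&8&9&27\\\hline
A_-&2&1&0&3&0&0\\
B&0&-1&-1&0&0&0\\
C_+&-1&1/2&0&0&-1&0\\
C_-&-1&-1/2&0&0&0&0
\end{array}
\]
The terms therefore add up to $D_k(N)-\frac12\varphi(N)$.
\end{proof}

\begin{lemma}\label{lem:active}
Let $k\geq3$ and $F=F_N$. If $\Gamma=\Gamma_1(N)$ and $k=4$, exactly $z(N)$ classes are inactive. In all other cases every class is active. Moreover $z(4)=z(8)=0$.
\end{lemma}

\begin{proof}
We have $L(f,k-1)\neq0$. If $k\neq4$, we also have $L(f,k-2)\neq0$; for $k=3$ this uses the functional equation. For $\Gamma(N)$, the set $\NN$ is stable under twisting by odd characters modulo $N$, so every class contains a pair $(f,(-1)^{k-1})$. For $\Gamma_1(N)$ and $k=4$, a class is inactive if and only if it consists of pairs $(f,+1)$ with $L(f,2)=0$. There are $z(N)$ such classes.

The space $\mathcal S_4(\Gamma_1(4))$ is zero. The newforms in $\mathcal S_4(\Gamma_1(8))$ are $\eta(2\tau)^4\eta(4\tau)^4$ and a pair $f,f\otimes\chi_8$ spanning $\mathcal S_4(8,\chi_8)$. The latter space contains $\eta(\tau)^2\eta(2\tau)^{-3}\eta(4\tau)^{11}\eta(8\tau)^{-2}$. Both eta quotients are positive on the imaginary axis, so their central values are positive. Hence each of the two twist classes has a member with nonzero central value.
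\end{proof}

\subsection{Galois descent}
The following argument extends the one in \cite[\S5]{Au}. Let $V$ be the $\Qb$-vector space with basis the symbols $(f;s)$, for $f\in\NN$ and $1\leq s\leq k-1$. Let $G_F$ act on it semilinearly, by $(f;s)^\sigma=(f^\sigma;s)$. Define $\Qb$-linear maps
\begin{align*}
\ev&:V\to\CC,&(f;s)&\mapsto(2\pi i)^{k-1-s}L(f,s),\\
\Phi_s&:\mathcal S_k(\Gamma;\Qb)\to V,&f(t\tau)&\mapsto t^{-s}(f;s).
\end{align*}
For $c\in\mathcal C_F$, let $V_c$ be the span of the $(f;s)$ with $(f,(-1)^s)\in c$. Put $W=\bigoplus_c\ker(\ev|V_c)$. Let $\LC_F$ be the $F$-span of the numbers \eqref{values} for $f\in\mathcal S_k(\Gamma;F)$.

\begin{proposition}\label{prop:upper}
The map $\ev$ induces a surjection $V^{G_F}/W^{G_F}\to\LC_F$. The $F$-dimension of its source is the number of active classes in $\mathcal C_F$.
\end{proposition}

\begin{proof}
If $c$ is inactive, then $V_c\subset W$. If $c$ is active, pick $(f;s)\in V_c$ with $L(f,s)\neq0$. By Lemma~\ref{lem:ratio}, $\ker(\ev|V_c)$ is the hyperplane spanned by the vectors
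\[
(f';t)-\frac{\ev(f';t)}{\ev(f;s)}\,(f;s),\qquad(f';t)\in V_c,
\]
and $G_F$ sends these vectors to vectors of the same kind. So $W$ is $G_F$-stable, and $\dim V/W$ is the number of active classes.

By Hilbert's Theorem 90, taking $G_F$-invariants is exact and preserves dimensions on such semilinear representations. The maps $\Phi_s$ are equivariant and their images span $V$. Hence $V^{G_F}=\sum_s\Phi_s(\mathcal S_k(\Gamma;F))$, and the image of this space under $\ev$ is $\LC_F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
By Proposition~\ref{prop:red}, the dimension is at most $\dim\LE+\dim\LC$. By Theorem~\ref{thm:eis}, the first term is at most $1+\frac12\varphi(N)$ for $\Gamma(N)$, and at most $1+\frac12\varphi(N)-\delta$ for $\Gamma_1(N)$. By Proposition~\ref{prop:upper}, the second term is at most $\#\mathcal C_{F_N}$, which is given by Proposition~\ref{prop:count}. The terms $\frac12\varphi(N)$ cancel.
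\end{proof}

\begin{remark}\label{rem:basis}
We justify Example~\ref{ex:basis}. Let $\Gamma=\Gamma(4)$, and call a form odd if all its Fourier coefficients of even index vanish. The odd part of $f\in\NN$ lies in $\mathcal S_k(\Gamma)$, and $\Phi_{k-1}$ sends it to a nonzero multiple of $(f;k-1)$. By the proof of Lemma~\ref{lem:active}, these symbols span $V/W$. Taking invariants shows that $\LC$ is spanned by the values $L(h,k-1)$ of the odd cusp forms $h$ with rational coefficients.

By \cite[\S2]{Au}, $g_h$ is a polynomial in $X=m^{1/4}$ of degree at most $2k$. For an odd cusp form it is odd and divisible by $1-X^4$. So it is a combination of the polynomials $X^{2j+1}(1-X^4)$ with $0\leq j\leq k-3$, and these give the integrals of the example. The other two numbers span $\LE=\D_{k-1}$.
\end{remark}

\section{Sharpness of the bounds}\label{sec:sharp}

\subsection{The period conjecture}
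Let $H$ be a Nori motive over a number field $F\subset\CC$ \cite{HMS}. It has a Betti realization $H_B$ over $\Q$, a de Rham realization $H_{dR}$ over $F$, and a period pairing $\langle\,,\rangle:H_B^\vee\times H_{dR}\to\CC$. We use the period conjecture in the following form.
\begin{quote}
\textbf{(P)} If $\langle\gamma,\omega\rangle=0$, then there is a submotive $H'\subset H$ with $\omega\in H'_{dR}$ and $\gamma(H'_B)=0$.
\end{quote}
Over $\Qb$, the validity of (P) for all $H$ is equivalent to the Kontsevich--Zagier conjecture \cite[Theorem~1.2]{Hor}. For $1$-motives, (P) is a theorem of Huber and W\"ustholz \cite{HWu}. The smallest submotive over $\Qb$ that contains $\omega$ is stable under $G_F$, so $H'$ may be taken over $F$.

For $k=2$, every motive used below is a $1$-motive. The statements proved under (P) are therefore unconditional in that weight.

Let $\mathsf S$ be the motive over $\Q$ of cusp forms of weight $k$ on $\Gamma_1(N)$, respectively on $\Gamma_0(N^2)\cap\Gamma_1(N)$. We use the model in which rationality is read from $q$-expansions. For $k=2$ it is $H^1$ of the modular curve. We need the following standard facts \cite{Scholl,Kato,Ribet}, in which $\Fr$ is the involution of $\mathsf S_B$ induced by complex conjugation.
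\begin{itemize}
\item[(S1)] The Hodge types of $\mathsf S$ are $(k-1,0)$ and $(0,k-1)$. The last step of its Hodge filtration is $\mathcal S_k(\Gamma;\Q)$.
\item[(S2)] By the Manin--Drinfeld theorem, the path from $0$ to $\infty$ defines classes $\gamma_s\in\mathsf S_B^\vee$, $1\le s\le k-1$, with $\langle\gamma_s,h\rangle=(2\pi i)^{k-1-s}L(h,s)$ for all cusp forms $h$. They satisfy $\gamma_s\circ\Fr=(-1)^{k-1-s}\gamma_s$.
\item[(S3)] The space $\mathsf S_B\otimes\CC$ is the direct sum of Hecke eigenspaces $\mathsf S_f$, $f\in\NN$, and $\mathsf S_f$ contains the forms $f(t\tau)$. Fix an isomorphism $\Qb_\ell\cong\CC$. Then $G_\Q$ acts on $\mathsf S_f$ by a multiple of an irreducible two-dimensional representation $\rho_f$, and complex conjugation acts by $\Fr$. The representation $\rho_f$ determines $f$, and twists of $f$ correspond to twists of $\rho_f$.
\end{itemize}
Let $F$ be as in Section 5, and let $\mathcal A\subset\operatorname{End}(\mathsf S_B\otimes\CC)$ be the $\CC$-algebra generated by $G_F$. For $v\in V$, write $v_c$ for its component in $V_c$.

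\begin{lemma}\label{lem:proj}
For each $c\in\mathcal C_F$ there is $\mathsf p_c\in\mathcal A$ such that
\[
\langle\gamma_s,\mathsf p_ch\rangle=\ev\bigl(\Phi_s(h)_c\bigr)\qquad(h\in\mathcal S_k(\Gamma;\Qb),\ 1\leq s\leq k-1).
\]
Moreover $\mathsf p_cf\neq0$ if $(f,\epsilon)\in c$.
\end{lemma}

\begin{proof}
The restrictions of the $\rho_f$ to $G_F$ are semisimple. Frobenius reciprocity gives
\[
\operatorname{Hom}_{G_F}(\rho_f,\rho_{f'})=\bigoplus_{\chi\in X_F}\operatorname{Hom}_{G_\Q}(\rho_f\otimes\chi,\rho_{f'}).
\]
Let $(f,\epsilon)\in c$, and let $Y$ be the sum of the spaces $\mathsf S_{f\otimes\chi}$ with $\chi\in X_F$ and $f\otimes\chi\in\NN$. By the formula, $Y$ has no $G_F$-constituent in common with the other eigenspaces. So the projector $\mathsf p$ onto $Y$ lies in $\mathcal A$.

If $f$ has a nontrivial self-twist in $X_F$, then $c$ contains both signs, and we take $\mathsf p_c=\mathsf p$.

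Otherwise $\rho_f|G_F$ is irreducible. By Burnside's theorem, some $\mathsf a\in\mathsf p\mathcal A$ acts on $\rho_f$ as complex conjugation does. It then acts on $\mathsf S_{f\otimes\chi}$ as $\chi(-1)\Fr$. Put
\[
\mathsf p_c=\tfrac12\bigl(\mathsf p+(-1)^{k-1}\epsilon\,\mathsf a\bigr).
\]
By (S2), on $\mathsf S_{f\otimes\chi}$ the functional $\gamma_s\circ\mathsf p_c$ equals $\gamma_s$ if $(-1)^s=\epsilon\chi(-1)$, and $0$ otherwise. This is the required identity. Finally, $\mathsf p_cf=\frac12(f\pm\Fr f)$ is nonzero, since $f$ and $\Fr f$ have different Hodge types.
\end{proof}

\begin{theorem}\label{thm:cusp}
Suppose that $k=2$ or that (P) holds. Then $\dim_F\LC_F$ equals the number of active classes in $\mathcal C_F$.
\end{theorem}

\begin{proof}
Let $v\in V^{G_F}$ satisfy $\ev(v)=0$. By Proposition~\ref{prop:upper}, it suffices to show that $v\in W$. Write $v=\sum_s\Phi_s(h_s)$ with $h_s\in\mathcal S_k(\Gamma;F)$. Apply (P) over $F$ to
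\[
H=\mathsf S^{\oplus(k-1)},\qquad\gamma=(\gamma_s)_s,\qquad\omega=(h_s)_s.
\]
The space $H'_B\otimes\CC$ is stable under $G_F$, hence under $\mathcal A$. It contains $\omega$, so it contains $\mathsf p_c\omega$. Therefore $\ev(v_c)=\langle\gamma,\mathsf p_c\omega\rangle=0$ for every $c$.
\end{proof}

\begin{remark}
For any real abelian field $E$, take $F=E(i)$ and argue as in Proposition~\ref{prop:red}. Then Proposition~\ref{prop:upper} and Theorem~\ref{thm:cusp} describe the $E$-span of the numbers $\pi^{k-1-s}L(f,s)$, $f\in\mathcal S_k(\Gamma;E)$. For $E=\Q$ the classes correspond to the elements of $\NN\cup(\NN\otimes\chi_{-4})$. So the $\Q$-dimension is at most the size of this set. Under (P), equality holds for $k=3$ and for $k\geq5$.
\end{remark}

\begin{lemma}\label{lem:tate}
Suppose that $k=2$ or that (P) holds, and put $n=k-1$. Then $\LC\cap\D_n=0$. If $n\geq2$, then $\dim\D_n=1+\frac12\varphi(N)$.
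\end{lemma}

\begin{proof}
Let $n\geq2$, and let $\Xi$ be a set of representatives of the primitive $N$-th roots of unity modulo inversion. Beilinson's cyclotomic elements \cite{HWi,KY} give extensions
\[
0\to\Q(0)\to P_\xi\to\Q(-n)\to0\qquad(\xi\in\Xi)
\]
over $F_N$. Their regulators, and hence their classes $[P_\xi]$, are linearly independent over $\Q$. Moreover $\langle\gamma_\xi,\omega_\xi\rangle=\Li_n(\xi)$, where $\omega_\xi$ lifts the generator of $\Q(-n)_{dR}$ and $\gamma_\xi$ restricts to the identity of $\Q(0)_B=\Q$. Put $P=\Q(-n)\oplus\bigoplus_\xi P_\xi$.

Suppose that $b_0(2\pi i)^n+\sum b_\xi\Li_n(\xi)=0$, with coefficients in $F_N$. Let $H'\subset P$ be the submotive that (P) gives for this relation. Its weight $0$ part lies in the kernel of the sum map $\Q(0)^\Xi\to\Q(0)$. So the push-out of $P$ along this map splits over the image of $H'$ in $\Q(-n)\oplus\Q(-n)^\Xi$. That image is $\Q(-n)\otimes U$ for a subspace $U\subset\Q\oplus\Q^\Xi$.

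It follows that $\sum u_\xi[P_\xi]=0$ for all $u\in U$, so every $u_\xi$ is zero. Since $(b_0,(b_\xi))\in U\otimes F_N$, every $b_\xi$ is zero, and then so is $b_0$. By Theorem~\ref{thm:eis}(a), $\pi^n$ and the $\Li_n(\xi)$ form a basis of $\D_n$.

Thus every element of $\D_n$ is a period of $P$. For $n=1$ the same holds if we take for $P$ the sum of $\Q(-1)$ and the Kummer motives of the numbers $1-\zeta_N^a$.

Now suppose $x+y=0$ with $x\in\LC$ and $y\in\D_n$, and apply (P) to $\mathsf S^{\oplus n}\oplus P$. By (S1), the two summands have no Hodge type in common, so they have no common subquotient. Hence $H'$ is the direct sum of its intersections with them. This forces $x=y=0$.
\end{proof}

In weight $2$ all critical values are central, so we also need a nonvanishing statement. Like the related results of Merel \cite{Merel}, it comes from Manin symbols.

\begin{lemma}\label{lem:wt2}
If $k=2$, $\Gamma=\Gamma(N)$ and $F=F_N$, then every class is active.
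\end{lemma}

\begin{proof}
The group $\mathrm{SL}_2(\Z)$ acts on $X(N)$ by automorphisms defined over $\Q(\zeta_N)$. Its action on $\mathsf S_B\otimes\CC$ therefore commutes with $\mathcal A$.

Suppose that $c$ is inactive. By Lemma~\ref{lem:proj}, $\langle\gamma_1,\mathsf p_ch\rangle=0$ for all cusp forms $h$. Replacing $h$ by its translates gives $\langle g\gamma_1,\mathsf p_ch\rangle=0$ for all $g\in\mathrm{SL}_2(\Z)$. The classes $g\gamma_1$ span $H_1(X(N),\Q)$ \cite{Manin}. So $\mathsf p_c$ kills every cusp form, which contradicts Lemma~\ref{lem:proj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a) and (b)]
By Proposition~\ref{prop:red}, Theorem~\ref{thm:cusp} and Lemma~\ref{lem:tate}, the dimension of $\I_k(\Gamma)$ is $\dim\LE$ plus the number of active classes.

For $k=2$ and $\Gamma=\Gamma(N)$, the first number is $\frac12\varphi(N)+\nu(N)$ by Theorem~\ref{thm:eis}. The second is $\frac1{12}J(N)-\frac12\varphi(N)$ by Proposition~\ref{prop:count} and Lemma~\ref{lem:wt2}. This proves (a).

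For $k\geq3$, Lemma~\ref{lem:tate} shows that the bounds of Theorem~\ref{thm:eis} are equalities. Part (b) now follows from Proposition~\ref{prop:count} and Lemma~\ref{lem:active}.
\end{proof}

\subsection{A lower bound from complex multiplication}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(c)]
Put $n=k-1\geq2$, $M=N/2$ and $R=(\Z[i]/M)^\times$. By Hecke \cite{Hecke}, for $\rho\in R$ the series
\[
\vartheta_\rho=\sum_{\mu\in\Z[i],\ \mu\equiv\rho\,(M)}\bar\mu^{\,n}q^{|\mu|^2/N}
\]
is a cusp form of weight $k$ on $\Gamma(N)$. Its coefficients lie in $\Q(i)$.

We have $L(\vartheta_\rho,n)=2^ne_n(\rho/M)$, where
\[
e_n(z)=\sum_{\mu\in\Z[i]}(z+\mu)^{-n}=\frac{(-1)^n}{(n-1)!}\,\wp^{(n-2)}(z;\Z[i]).
\]
For $n=2$ the sum is defined by analytic continuation. It equals $\wp$ because the weight $2$ Eisenstein constant of $\Z[i]$ vanishes.

Let $\varpi\Z[i]$ be the period lattice of the curve $y^2=4x^3-4x$, and put $x_\rho=\varpi^{-n}e_n(\rho/M)$. This is a fixed polynomial over $\Q$ evaluated at the coordinates of the torsion point $\varpi\rho/M$. So $x_\rho$ is algebraic, and $\varpi^nx_\rho\in\LC$.

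Since $M$ is even, the norm induces a homomorphism $R\to(\Z/N)^\times$, whose values are $\equiv1\bmod4$. Its kernel $U$ therefore satisfies
\[
\#U\geq\frac{2\,\#R}{\varphi(N)}=\frac N2\prod_{p\mid N}\Bigl(1-\frac{\chi_{-4}(p)}p\Bigr).
\]
As $M\geq4$, the four units of $\Z[i]$ are distinct in $U$.

Given $u\in U$, choose a Gaussian prime $\mu_0\equiv u\bmod M$ of degree one. A Frobenius element $\sigma_u$ at $\mu_0$ fixes $F_N=\Q(\zeta_N)$, because $|\mu_0|^2\equiv1\bmod N$. By the theory of complex multiplication \cite[Chap.~II]{Sil}, it acts on the $M$-torsion of the curve as $\epsilon\mu_0$ for some unit $\epsilon$. Hence $\sigma_ux_\rho=\epsilon^{-n}x_{u\rho}$ for all $\rho$.

Every $F_N$-linear relation among the $x_\rho$ is thus a relation among the columns of the matrix $(x_{u\rho})_{u\in U,\,\rho\in R}$. So the $F_N$-dimension of the span of the $x_\rho$ is at least the rank of this matrix.

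Let $\psi$ be a character of $U$ with $\psi(i)=i^n$; there are $\#U/4$ of them. Extend it to $R$. Then $\Psi((\mu))=\psi(\mu)\bar\mu^{\,n}$ is a Hecke character modulo $M$, and
\[
\sum_{\rho\in R}\psi(\rho)x_{u\rho}=\psi(u)^{-1}\cdot4(M/\varpi)^nL(\Psi,n).
\]
Here $L(\Psi,n)\neq0$, since $n\geq\frac n2+1$ lies in the half-plane of absolute convergence or on its boundary. So the column space contains the $\#U/4$ independent vectors $(\psi(u)^{-1})_{u\in U}$.

Therefore $\LC\cap\Qb\varpi^n$ has $F_N$-dimension at least $\#U/4$. Finally, $\pi^n\in\LE$ by Theorem~\ref{thm:eis}, and $\pi^n\notin\Qb\varpi^n$ because $\varpi/\pi$ is transcendental \cite{Schneider}. Proposition~\ref{prop:red} completes the proof.
\end{proof}

\end{document}
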